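\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\forceP}{\mathbb{P}}
\newcommand{\forceQ}{\mathbb{Q}}
\newcommand{\forceD}{\mathbb{D}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\bSigma}{\mathbf{\Sigma}}
\newcommand{\bPi}{\mathbf{\Pi}}

\title{On total $\bPi^1_3$-functions in a ccc extension of $L$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoffelner has shown that, consistently, all total $\bPi^1_3$-functions have
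$\bSigma^1_3$ graphs. We give a short, self-contained proof. The model is
obtained from $L$ by repeating one definable ccc forcing $\omega_2$ times with
finite support. The argument needs no Suslin trees, no bookkeeping and no
fixed-point construction.
\end{abstract}

\section{Introduction}

A total function $f$ on the reals misses a value at $x$ exactly when it takes
another value there:
\[
   f(x)\neq y\quad\Longleftrightarrow\quad
   \exists z\,\bigl(f(x)=z\wedge z\neq y\bigr).
\]
This turns a $\bSigma^1_n$ definition of the graph into a $\bPi^1_n$
definition, but it gives nothing in the opposite direction.
Hoffelner~\cite{Ho26} showed that for $n=3$ the opposite direction can be
forced. Our aim is to give a simpler proof of his theorem.

\begin{theorem}\label{thm:main}
If $\ZFC$ is consistent, then so is $\ZFC$ together with the statement that
the graph of each total $\bPi^1_3$-function is $\bSigma^1_3$.
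\end{theorem}

The statement refutes $\bPi^1_3$-uniformization, so it is false under
projective determinacy; see~\cite{Mos}. The theorem belongs to the study of
projective definability in forcing extensions of $L$, whose coding methods go
back to Jensen and Solovay~\cite{JS} and Harrington~\cite{Har}. More recently,
Hoffelner has used such methods to force reduction, separation and
uniformization properties; see, for example, \cite{Ho23,Ho26b}.

The proof in~\cite{Ho26} has two layers. The first is the coding apparatus
of~\cite{Ho23}, which combines independent Suslin trees, Cohen subsets of
$\omega_1$, reshaping and almost disjoint coding. The second is a transfinite
derivative on classes of iterations. Its fixed point determines which values of
a function may safely be coded, and guessing, destruction and squaring steps
deal with the cases where no value is safe.

We replace the first layer by a variant of Hechler forcing. We fix a suitable
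set of constructible labelings of the binary tree by integers, and call a real
$r$ coded if one function eventually dominates all these labelings along the
branch $r$. A $\Delta$-system argument shows that no real is coded by accident.
We replace the second layer by a single rule: at every stage, code all pairs
$(x,y)$ such that $y$ is \emph{currently} the only solution of a $\Pi^1_3$
condition $\varphi(x,\cdot)$. The rule does not refer to later stages. It makes
the iteration homogeneous, so a unique solution in the final model is present
as soon as $x$ is, and this prevents any other value from being coded. By
reflection, the correct value is coded at some stage.

Several ideas are borrowed. The plan of writing the graph into a $\Sigma^1_3$
predicate is that of~\cite{Ho26}, and homogeneity does the work of the squaring
argument there. Coding by a finite support product over a constructible family,
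followed by a proof that no unintended codes appear, is in the spirit of
Harrington~\cite{Har}. The coding forcing is a restricted form of the one
in~\cite{Hec}; for the preservation of unbounded reals by restricted Hechler
forcings compare~\cite{BF}. The homogeneity of definable iterations is a
familiar principle; compare~\cite{DF}. No result of these papers is needed for
the proof. The last section of~\cite{Ho26} goes on to combine
Theorem~\ref{thm:main} with $\bPi^1_3$-reduction. We do not treat that further
result.

\section{Preliminary observations}

Reals are elements of $2^\omega$. The Baire space and the real line are Borel
isomorphic to $2^\omega$, so Theorem~\ref{thm:main} does not depend on this
choice. We begin with the consequence for uniformization. Both the statement
and its proof are from~\cite[Section~2]{Ho26}, and they are not used later.

\begin{proposition}
If all total $\bPi^1_3$-functions have $\bSigma^1_3$ graphs, then
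$\bPi^1_3$-uniformization fails.
\end{proposition}

\begin{proof}
Take a set $B=\{x\mid\exists y\,P(x,y)\}$ which is not $\bPi^1_3$, where $P$ is
$\Pi^1_2$ and never holds of the zero sequence $y=0$. The $\bPi^1_3$ relation
$P(x,y)\vee(x\notin B\wedge y=0)$ has no empty sections. A function $g$
uniformizing it is total and vanishes exactly outside $B$, so the graph of $g$
is not $\bSigma^1_3$. By hypothesis it is not $\bPi^1_3$ either.
\end{proof}

Besides the basic theory of $L$ and of forcing, we use the following textbook
facts; see~\cite{Jech} and, for iterations, \cite{Bau}.

\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F:abs}
(Shoenfield.) $\Pi^1_2$ statements are absolute between a model of $\ZFC$ and
its generic extensions. Hence $\Pi^1_3$ statements are downward absolute.

\item\label{F:ccc}
A finite support iteration of ccc forcings is ccc, and adds no new real at a
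limit stage of uncountable cofinality. It preserves $\CH$ if its length is less
than $\omega_2$ and its iterands have size at most $\aleph_1$.

\item\label{F:factor}
A finite support iteration is equivalent to any initial segment $\forceP_\alpha$
followed by the finite support iteration of the remaining iterands, formed in
the $\forceP_\alpha$-extension.

\item\label{F:hom}
Suppose that $\forceQ$ is weakly homogeneous, that is, for all $p,q\in\forceQ$
some automorphism moves $p$ to a condition compatible with $q$. If some
condition forces a statement with ground model parameters, then every condition
forces it.
\end{enumerate}

\section{The ground model and the coding forcings}\label{sec:coding}

Our ground model is $L$. A \emph{labeling} is a function
$c\colon 2^{<\omega}\to\omega$. With the product topology, the set $X$ of all
labelings is a recursive copy of the Baire space. We need a definable strongly
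Luzin subset of $X$; see~\cite{KRS} for this notion. The construction is the
usual one.

\begin{lemma}\label{lem:luzin}
In $L$ there is an uncountable set $C\subseteq X$ with the following
properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item One $\Sigma^1_2$ formula defines $C$ in $L$ and in all its generic
extensions.
\item If $1\le j<\omega$ and $E\in L$ is an uncountable family of pairwise
disjoint $j$-tuples, each consisting of distinct elements of $C$, then $E$ is
dense in some nonempty open subset of $X^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in $L$. For $\xi<\omega_1$, let $M_\xi$ be the first level of $L$ which
satisfies $\ZFC^-$ and contains $\langle c_\eta\mid\eta<\xi\rangle$. This level
is countable. Let $c_\xi$ be the $<_L$-least labeling which is Cohen generic
over $M_\xi$, and put $C=\{c_\xi\mid\xi<\omega_1\}$.

The recursion is absolute to levels of $L$ satisfying $\ZFC^-$. Thus $c\in C$
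if and only if the recursion produces $c$ inside some countable such level.
This condition is $\Sigma^1_2$, which gives (i).

For (ii), suppose that the closure of $E$ is nowhere dense. The models $M_\xi$
increase and their union is $L_{\omega_1}$, so this closure has a code in some
$M_\eta$. By disjointness, some tuple in $E$ has all its indices above $\eta$.
Each of its entries $c_\xi$ is Cohen generic over $M_\xi$, which includes
$M_\eta$ and contains the entries of smaller index. By the product lemma the
tuple is Cohen generic over $M_\eta$. It therefore lies outside the closure of
$E$, which is absurd.
\end{proof}

Fix such a set $C$. For a real $r$, let
\[
   \Phi(r)\quad:\Longleftrightarrow\quad
   \exists d\in\omega^\omega\ \forall c\in C\ \exists k\ \forall n\ge k\quad
   c(r\res n)\le d(n).
\]
Since $C$ is $\Sigma^1_2$, the predicate $\Phi$ is $\Sigma^1_3$. We make it true
in the obvious way.

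\begin{definition}\label{def:coding}
For a real $r$, the conditions of $\forceD(r)$ are the pairs $(s,F)$ with
\emph{stem} $s\in\omega^{<\omega}$ and \emph{side condition}
$F\in[C]^{<\omega}$. We let $(s',F')\le(s,F)$ if $s'\supseteq s$,
$F'\supseteq F$, and
\[
   c(r\res n)\le s'(n)\qquad\text{whenever }c\in F\text{ and }|s|\le n<|s'|.
\]
For a set $A$ of reals, $\forceQ(A)$ is the finite support product of the
forcings $\forceD(r)$, with one factor for each pair $(r,i)\in A\times\omega$.

A \emph{coding iteration} is a finite support iteration
$\forceP_\lambda\in L$ whose $\alpha$-th iterand is forced to be
$\forceQ(\dot A_\alpha)$, for a set $\dot A_\alpha$ of $\aleph_1$ many reals.
\end{definition}

Conditions of $\forceD(r)$ with the same stem are compatible, so $\forceQ(A)$
is ccc by the $\Delta$-system lemma. It is also weakly homogeneous, since
permuting the copies of each factor can make two given supports disjoint. The
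union of the stems in a $\forceD(r)$-generic filter witnesses $\Phi(r)$, and it
does so in every further extension.

Coding iterations have a simple dense set of conditions. Using a name for a
bijection between $\omega_1$ and $\dot A_\alpha\times\omega$, write the
$\alpha$-th iterand as $\prod_{i<\omega_1}\forceD(\dot r_{\alpha,i})$, where the
$\dot r_{\alpha,i}$ are $\forceP_\alpha$-names listing $\dot A_\alpha$. The
elements of this product belong to $L$, and only their ordering depends on the
generic filter. By induction on $\lambda$, any condition can therefore be
extended to one all of whose coordinates are decided. So we may take the
conditions of $\forceP_\lambda$ to be the finite partial functions
\[
   p\colon\lambda\times\omega_1\longrightarrow
   \omega^{<\omega}\times[C]^{<\omega}.
\]
Here $q\le p$ means that $\dom(q)\supseteq\dom(p)$ and that, for every
$t=(\alpha,i)\in\dom(p)$, the restriction $q\res\alpha$ of $q$ to
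$\alpha\times\omega_1$ forces $q(t)\le p(t)$ in $\forceD(\dot r_t)$. In
particular, adding coordinates and enlarging side conditions always strengthens
a condition.

\begin{lemma}[Exact coding]\label{lem:exact}
Let $G$ be generic over $L$ for a coding iteration $\forceP_\lambda$, and let
$A_\alpha=\dot A_\alpha^G$. In $L[G]$, a real $r$ satisfies $\Phi(r)$ if and only
if $r\in\bigcup_{\alpha<\lambda}A_\alpha$.
\end{lemma}

\begin{proof}
We have seen that $\Phi$ holds on each $A_\alpha$. For the converse, work in
$L$ and suppose that $p$ forces that $\dot d$ witnesses $\Phi(\dot r)$, while
$\dot r\neq\dot r_t$ for all $t\in\lambda\times\omega_1$. For each $c\in C$
choose $p_c\le p$ and $k_c<\omega$ such that
\begin{equation}\label{eq:bound}
   p_c\Vdash\forall n\ge k_c\quad c(\dot r\res n)\le\dot d(n).
\end{equation}
After enlarging side conditions, we may assume that all coordinates of $p_c$
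have the same side condition $F_c$, and that $c\in F_c$. By the $\Delta$-system
lemma there is an uncountable $C'\subseteq C$ such that, as $c$ ranges over
$C'$:
\begin{itemize}
\item $k_c$ has a constant value $k$;
\item the sets $\dom(p_c)$ form a $\Delta$-system with root $R$, and for
$t\in R$ the stem of $p_c(t)$ does not depend on $c$;
\item the sets $F_c$ form a $\Delta$-system with root $F$, and
$F_c\setminus F$ contains $c$ and has a constant size $j$.
\end{itemize}
List $F_c\setminus F$ as a tuple $e_c\in X^j$ with first entry $c$. By
Lemma~\ref{lem:luzin}, the set $\{e_c\mid c\in C'\}$ is dense in a nonempty
basic open set $O$. Increasing $k$, we may assume that membership in $O$ depends
only on the labels of nodes of length less than $k$. Fix $a\in C'$ with
$e_a\in O$.

Since $R$ is finite, $\dot r$ is forced to split off from all the $\dot r_t$,
$t\in R$, at some finite level. So there are $q\le p_a$, a node
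$u\in2^{<\omega}$ with $|u|\ge k$, and $h<\omega$ such that
\begin{equation}\label{eq:node}
   q\Vdash\quad u\subseteq\dot r,\qquad \dot d(|u|)=h,\qquad
   u\not\subseteq\dot r_t\ \text{ for all }t\in R.
\end{equation}
Let $\ell$ exceed $|u|$ and the lengths of all stems in $q$. Consider the tuples
in $X^j$ which agree entrywise with $e_a$ at all nodes of length less than
$\ell$ other than $u$, and whose first entry gives $u$ a label greater than
$h$. They form a nonempty open subset of $O$. As $X^j$ has no isolated points,
this subset contains $e_b$ for infinitely many $b\in C'$. The sets
$\dom(p_b)\setminus R$ are pairwise disjoint, so we can choose such a $b$ with
$\dom(p_b)\cap\dom(q)=R$.

Obtain $q^*$ from $q$ by adding the coordinates of $p_b$ outside $R$, and by
adding $F_b$ to the side condition of $q(t)$ for each $t\in R$. Then $q^*\le q$.
To see that $q^*\le p_b$, only the coordinates $t=(\alpha,i)\in R$ need to be
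checked. Write
\[
   p_a(t)=(s,F_a),\qquad p_b(t)=(s,F_b),
\]
and let $s'$ be the stem of $q(t)$. Since $q\le p_a$, we have $s'\supseteq s$,
and $q\res\alpha$ forces
\begin{equation}\label{eq:stem}
   c(\dot r_t\res n)\le s'(n)\qquad\text{for }|s|\le n<|s'|
\end{equation}
for all $c\in F_a$. By~\eqref{eq:node}, $q\res\alpha$ also forces
$u\not\subseteq\dot r_t$, because $\dot r_t$ is a $\forceP_\alpha$-name. But
every member of $F_b$ agrees with a member of $F_a$ at all nodes of length less
than $\ell$ other than $u$. Hence $q\res\alpha$ forces~\eqref{eq:stem} for all
$c\in F_b$ as well, and so $q^*\res\alpha\Vdash q^*(t)\le p_b(t)$.

Now $q^*$ forces $b(u)\le h$, by~\eqref{eq:node} and by~\eqref{eq:bound} for
$c=b$ and $n=|u|$. This contradicts the choice of $b$.
\end{proof}

\section{The witnessing extension}\label{sec:witness}

Let $\langle\varphi_m(x,y)\mid m<\omega\rangle$ be a recursive list of the
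$\Pi^1_3$ formulas in two real variables, and let $\langle m,x,y\rangle$ be a
recursive one-to-one coding of triples by reals. In any generic extension of
$L$ we can form the set
\[
   U=\bigl\{\langle m,x,y\rangle\bigm|
   y\text{ is the only real satisfying }\varphi_m(x,y)\bigr\}.
\]
Let $\forceP=\forceP_{\omega_2}$ be the finite support iteration over $L$ whose
$\alpha$-th iterand is $\forceQ(U)$, as computed in the
$\forceP_\alpha$-extension. Fix a generic filter $G\subseteq\forceP$, and write
\[
   W_\alpha=L[G_\alpha],\qquad U_\alpha=U^{W_\alpha},\qquad W^*=L[G].
\]
By~\ref{F:ccc} and induction, $\forceP$ is ccc and $W_\alpha$ satisfies $\CH$
for all $\alpha<\omega_2$. The formula $y=x$ shows that $U_\alpha$ is
uncountable. Thus $\forceP$ is a coding iteration, and Lemma~\ref{lem:exact}
gives
\begin{equation}\label{eq:coded}
   W^*\models\Phi(r)\quad\Longleftrightarrow\quad
   r\in U_\alpha\text{ for some }\alpha<\omega_2.
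\end{equation}
The next two lemmas compare uniqueness in $W^*$ with uniqueness at the
intermediate stages.

\begin{lemma}[Homogeneity]\label{lem:hom}
Let $\beta<\omega_2$. Every real which is definable in $W^*$ from a parameter
$x\in W_\beta$ belongs to $W_\beta$.
\end{lemma}

\begin{proof}
We show that, for every formula $\theta$ and every $\forceP_\beta$-name
$\dot x$,
\begin{equation}\label{eq:restrict}
   p\Vdash_{\forceP}\theta(\dot x)\quad\Longrightarrow\quad
   p\res\beta\Vdash_{\forceP}\theta(\dot x).
\end{equation}
This suffices. Each bit of a real defined from $x$ is then decided by a
condition in $G_\beta$, so the real can be computed from $G_\beta$ and the
forcing relation of $L$.

All iterands have the same definition, and it has no parameters. By
\ref{F:factor}, the part of the iteration above a stage $\gamma<\omega_2$ is
therefore equivalent to $\forceP$ \emph{as defined in $W_\gamma$}. Let
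$\theta^*(x)$ be the formula which says that every condition of the iteration so
defined forces $\theta(\check x)$. Then, for $\beta\le\gamma<\omega_2$ and
$q\in\forceP_\gamma$,
\begin{equation}\label{eq:tail}
   q\Vdash_{\forceP}\theta(\dot x)\quad\Longleftrightarrow\quad
   q\Vdash_{\forceP_\gamma}\theta^*(\dot x).
\end{equation}

Suppose that $p\Vdash_{\forceP}\theta(\dot x)$ and that the last stage $\alpha$
in the support of $p$ is at least $\beta$. By~\eqref{eq:tail} with
$\gamma=\alpha+1$, the condition $p\res\alpha$ forces that some condition of the
$\alpha$-th iterand forces $\theta^*(\dot x)$. This iterand is weakly
homogeneous, and $\dot x$ names an element of its ground model. So
\ref{F:hom} gives $p\res\alpha\Vdash_{\forceP_{\alpha+1}}\theta^*(\dot x)$, and
\eqref{eq:tail} gives $p\res\alpha\Vdash_{\forceP}\theta(\dot x)$. We have
removed the last stage from the support of $p$. Finitely many such steps
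prove~\eqref{eq:restrict}.
\end{proof}

\begin{lemma}[Reflection]\label{lem:reflect}
If $y$ is the only real satisfying $\varphi_m(x,y)$ in $W^*$, then
$\langle m,x,y\rangle\in U_\alpha$ for some $\alpha<\omega_2$.
\end{lemma}

\begin{proof}
Write $\neg\varphi_m(x,z)$ as $\exists w\,\psi(x,z,w)$, where $\psi$ is
$\Pi^1_2$, and work in $W^*$. For each real $z\neq y$ choose $w_z$ with
$\psi(x,z,w_z)$. Every real appears at a stage below $\omega_2$, and each such
stage has only $\aleph_1$ many reals. So there is a strictly increasing sequence
$\langle\alpha_\xi\mid\xi<\omega_1\rangle$ in $\omega_2$ such that
$x,y\in W_{\alpha_0}$ and $w_z\in W_{\alpha_{\xi+1}}$ for all reals
$z\in W_{\alpha_\xi}$ other than $y$. Let $\alpha<\omega_2$ be its supremum.

By~\ref{F:ccc}, every real $z\neq y$ of $W_\alpha$ lies in some
$W_{\alpha_\xi}$, so $w_z\in W_\alpha$. By~\ref{F:abs}, $W_\alpha$ satisfies
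$\neg\varphi_m(x,z)$ for all these $z$, and it satisfies $\varphi_m(x,y)$.
\end{proof}

\begin{theorem}\label{thm:unique}
The following holds in $W^*$. If $\varphi_m(x,\cdot)$ has exactly one solution,
then for every real $y$,
\[
   \varphi_m(x,y)\quad\Longleftrightarrow\quad\Phi(\langle m,x,y\rangle).
\]
\end{theorem}

\begin{proof}
Let $y^*$ be the solution. Then $\Phi(\langle m,x,y^*\rangle)$ holds by
Lemma~\ref{lem:reflect} and~\eqref{eq:coded}.

Conversely, suppose that $\Phi(\langle m,x,y\rangle)$ holds.
By~\eqref{eq:coded}, there is $\alpha<\omega_2$ such that $x,y\in W_\alpha$ and
$y$ is the only solution of $\varphi_m(x,\cdot)$ in $W_\alpha$. Since $y^*$ is
definable from $x$ in $W^*$, Lemma~\ref{lem:hom} gives $y^*\in W_\alpha$.
By~\ref{F:abs}, $W_\alpha\models\varphi_m(x,y^*)$. Hence $y=y^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In $W^*$, let $f$ be a total function whose graph is $\Pi^1_3(v)$ for a real
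$v$. Choose $m$ such that $f(x)=y$ is equivalent to $\varphi_m(v\oplus x,y)$,
where $\oplus$ is the recursive join. For every $x$ this condition has exactly
one solution, so Theorem~\ref{thm:unique} yields
\[
   f(x)=y\quad\Longleftrightarrow\quad\Phi(\langle m,v\oplus x,y\rangle).
\]
Thus the graph of $f$ is $\Sigma^1_3(v)$. As $W^*$ is a set-generic extension of
$L$, only the consistency of $\ZFC$ has been assumed.
\end{proof}

\begin{remark}[Partial functions]
If $f$ is a partial $\Pi^1_3(v)$-function in $W^*$, the last equivalence still
holds for all $x\in\dom(f)$. Outside the domain, $\Phi$ may hold of pairs which
were unique solutions only temporarily. Such pairs cannot be avoided, since
every $\bPi^1_3$ set is the domain of a constant function with a $\bPi^1_3$
graph.
\end{remark}

\begin{remark}[The continuum]
The model of~\cite{Ho26} satisfies $\CH$. To obtain this as well, add a Cohen
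subset of $\omega_1$ to $W^*$ with countable conditions. This forces $\CH$ and
adds no reals, so it preserves the conclusion of Theorem~\ref{thm:unique}.
\end{remark}

\end{document}
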